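# Reduction of the three-band model for copper oxides to a $t$-$t'$-$J$ model without three-site terms

Claude

*Autonomous unpublished manuscript*

## Abstract

The three-band model of the CuO$_2$ plane with O-O hopping is rewritten, exactly and at any filling, as a lattice of CuO$_4$ clusters coupled only by nearest-neighbor transfer. For one doped hole, the spectrum through second order in the transfer is that of a plain $t$-$t'$-$t''$-$J$ model on a quadratically changed energy scale. All parameters are obtained in closed form for arbitrary Cu-O hybridization, and $J$ is exact through fifth order in the hopping integrals. The triplet and excited-singlet states of the doped cluster are then summed to all orders, for every spin background. The result is a one-band equation with two-site hopping only. It is exact for the three-band model in two limits, which extends Zhang's exact mapping to finite O-O hopping and to both copper charge fluctuations.

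## I. Introduction

Zhang and Rice [1] argued that a hole doped into the Emery model [2] binds with a copper spin into a singlet, which moves like the vacancy of the $t$-$J$ model. Their argument was developed into a method for realistic parameters in Refs. [3–7]. One builds orthogonal oxygen Wannier orbitals, diagonalizes a single cell, and expands in the hopping between cells.

Belinicher and Chernyshev [6] carried this expansion to second order with direct O-O hopping. They estimated the accuracy of the $t$-$J$ model at about 10%. They also found large corrections to the further-neighbor hopping that depend on the spin of an intermediate site, and concluded that a simple $t$-$t'$-$J$ model cannot be derived. Later analytical work keeps such three-site terms [8,9] or retains the oxygen hole explicitly [10,11]. Recent numerical downfolding [12,13] gives one-band parameters for chosen parameter sets, but no identity between spectra.

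Exact results for the doped hole are of two kinds. The fully polarized background has been solved in limiting cases [14,15]. For an arbitrary background, Zhang [16] found an exact mapping when both O-O hopping and the $d^{10}$ configuration are absent. Two difficulties therefore remain: (1) the Wannier expansion has hopping of infinite range and, at second order, misses even the weak-hybridization value of $J$; (2) outside Zhang's case, the elimination of triplets produces strings of spin operators.

In this work we remove both difficulties. We replace orthogonalization by a similarity transformation, which leaves only nearest-neighbor transfer. We show that the three-site terms of the complete second-order Hamiltonian reduce to plain hopping and a change of the energy scale. We then sum the excitations of the doped cluster to all orders, and no spin strings appear.

Nonorthogonal singlets come from Refs. [1,8,16], second quantization in a dual basis from Ref. [17], and elimination through a low-rank interaction is the Birman–Schwinger method [18]. To our knowledge, the cluster form (2.4) and the reductions (4.5), (4.11) and (7.3) are new.

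Sections II and III give the cluster form and the local states. Section IV contains the reduction. The limits in which it is exact are treated in Sec. V, and realistic parameters in Sec. VI. Section VII adds $U_p$, $V_{pd}$ and the spin exchange to the exact mapping. Section VIII concludes. Technical steps are collected in Appendices A–C.

## II. Three-band Hamiltonian

We use hole operators and the sign convention of Ref. [6], with $\epsilon_p=0$:

$$H=-\Delta\sum_{l\sigma}n^d_{l\sigma}+U_d\sum_l n^d_{l\uparrow}n^d_{l\downarrow}+t\sum_{\langle lm\rangle\sigma}(d^\dagger_{l\sigma}p_{m\sigma}+{\rm H.c.})-t_p\sum_{\langle mm'\rangle\sigma}(p^\dagger_{m\sigma}p_{m'\sigma}+{\rm H.c.}).\tag{2.1}$$

Here $\Delta,t,U_d>0$ and $t_p\ge0$. The lattice is periodic with $N=L^2$ cells, $L$ even and $L\ge6$. The terms $U_p$ and $V_{pd}$ are postponed to Sec. VII.

Put $c_x=\cos(k_x/2)$ and $c_y=\cos(k_y/2)$. In the basis $(d,p_x,p_y)$ the one-hole matrix factorizes:

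$$h_k=w_k\,m\,w_k^T,\qquad w_k=\begin{pmatrix}1&0&0\\0&c_x&c_x\\0&c_y&-c_y\end{pmatrix},\qquad m=\begin{pmatrix}-\Delta&2t&0\\2t&-2t_p&0\\0&0&2t_p\end{pmatrix}.\tag{2.2}$$

The last two columns of $w_k$ are the symmetric ($b$) and alternating ($a$) combinations of the four oxygen orbitals around a copper. Their overlap matrix is $1+X_k$, where

$$X_k=\begin{pmatrix}\gamma_k&\gamma'_k\\\gamma'_k&\gamma_k\end{pmatrix},\qquad \gamma_k=\frac{\cos k_x+\cos k_y}{2},\qquad\gamma_k'=\frac{\cos k_x-\cos k_y}{2}.\tag{2.3}$$

The eigenvalues of $X_k$ are $\cos k_x$ and $\cos k_y$, so $\|X\|\le1$.

The Wannier method takes the square root of an overlap, which is the source of its long-range hopping. We use instead

$$w_k^{-1}h_kw_k=m\,w_k^Tw_k=m\,{\rm diag}(1,1+X_k).$$

The corresponding transformation of Fock space commutes with $d_l$ and $d_l^\dagger$, so it leaves the repulsion unchanged. It turns $H$ into

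$$M=\sum_lH_l+\frac{\eta}{4}\sum_{(j,l),\sigma}(B^\dagger_{j\sigma}+\varepsilon_{jl}A^\dagger_{j\sigma})(b_{l\sigma}+\varepsilon_{jl}a_{l\sigma}),\qquad\eta=1,\tag{2.4}$$

$$B^\dagger=2t\,d^\dagger-2t_p\,b^\dagger,\qquad A^\dagger=2t_p\,a^\dagger .$$

Now $d_l,b_l,a_l$ are independent canonical fermions. The cluster Hamiltonian $H_l$ consists of the matrix $m$ and the repulsion on copper $l$. The sum runs over ordered nearest-neighbor pairs, with $\varepsilon_{jl}=+1$ on $x$ bonds and $-1$ on $y$ bonds.

The matrix $w_k$ is singular when $c_xc_y=0$. A generic twist of the boundary conditions avoids these momenta, and the characteristic polynomials of $H$ and $M$ are continuous in the twist. Hence **$H$ and $M$ have the same spectrum, with multiplicities, at every filling.**

The parameter $\eta$ counts transfers. Although $M$ is not Hermitian, its spectrum is real for $|\eta|\le1$. Indeed, for $|\eta|<1$ the transformation $(1+\eta X)^{1/2}$ makes it Hermitian.

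## III. Diagonalization of the local Hamiltonian

The one-hole states of a cluster are $a$, with energy $2t_p$, and

$$f=ud-vb,\qquad g=vd+ub,\qquad \epsilon_{f,g}=-\frac{\Delta+2t_p}{2}\mp\frac{\Omega}{2},\tag{3.1}$$

$$\Omega=\sqrt{(\Delta-2t_p)^2+16t^2},\qquad u^2,v^2=\frac12\Big(1\pm\frac{\Delta-2t_p}{\Omega}\Big),\qquad uv\,\Omega=2t .$$

The lowest doublet $f$ carries the spin of the undoped plane.

Let $E$ be the energy needed to add a second hole to $f$, and put $\omega=E-\epsilon_f$. The triplet of $f$ and $g$ has $E=\epsilon_g$. The states of $f$ and $a$ have $E=2t_p$ for either total spin. The three singlets built from $d$ and $b$ have energies $E_n$ given by

$$\omega\rho(\omega)=u^4,\qquad\rho(\omega)=\frac1{U_d}+\frac{2u^2v^2}{\Omega-\omega}+\frac{v^4}{2\Omega-\omega}.\tag{3.2}$$

The lowest root, $\omega=U_e\in(0,\Omega)$, is the Zhang–Rice singlet $c$. Its energy $E_c=\epsilon_f+U_e$ is negative (Appendix A).

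In a transfer, a hole enters a cluster through $B^\dagger$ or $A^\dagger$ and leaves through $b$ or $a$. We need the amplitude for a hole to enter a cluster in the state $f$, propagate at energy $E$, and leave $f$ behind. Since $B^\dagger=[H_l,b^\dagger]$, the amplitudes in the $b$-triplet, $a$ and $b$-singlet channels are

$$R_t=\frac{u^2\epsilon_g}{E-\epsilon_g},\qquad R_a=\frac{2t_p}{E-2t_p},\qquad R_s=\sum_n\frac{z_nE_n}{E-E_n}.\tag{3.3}$$

Here $z_n=|\langle n|b^\dagger f\rangle|^2$, with $b^\dagger$ and $f$ coupled to a normalized singlet spin function.

All spin dependence is contained in the single function $D=R_s-R_t$. Appendix A gives

$$D(E)=\frac2\omega\left[\epsilon_fv^2-\frac{4t^2u^2E}{(E-\epsilon_g)^2\,(u^4-\omega\rho)}\right],\qquad z_c=\frac{8t^2u^2}{U_e\,(E_c-\epsilon_g)^2\,(\omega\rho)'|_{\omega=U_e}}.\tag{3.4}$$

The singularity of $D$ at $\omega=0$ is removable. Near the lowest singlet we write

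$$D=\frac{z_cE_c}{E-E_c}+\chi+O(E-E_c).\tag{3.5}$$

## IV. Low-energy reduction

### A. Zero order

Project the transfer on the empty cluster and the states $f$ and $c$. At any filling this gives a Hubbard model with repulsion $U_e$ and nearest-neighbor hopping only. An empty cluster and a singlet move with amplitudes

$$t_e=\tfrac14|\epsilon_f|v^2,\qquad t_h=\tfrac18|E_c|z_c .\tag{4.1}$$

The amplitudes of $ff\to0c$ and $0c\to ff$ have product $t_et_h$. Rescaling $c$ by $(E_c/\epsilon_f)^{1/2}$ makes them equal, so the projected model is Hermitian.

From now on there is at most one doped hole. Its $t$-$J$ space consists of one vacancy and $N-1$ spins. Let $Y_{jl}$ move the vacancy from $l$ to $j$ and the spin from $j$ to $l$. Let $T_1,T_2,T_3$ be the sums of $Y_{jl}$ over ordered pairs of first, second (diagonal) and third neighbors.

Let $\iota_l$ replace a vacancy at $l$ by a singlet of the added hole and the spin $l$. Then $\Pi_l=\iota_l\iota_l^\dagger$ is the singlet projector. Write $\iota$ for the map that also places the added hole at $l$. For any matrix $C_{jl}$ acting only on the position of that hole, Appendix B gives

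$$\iota^\dagger C\iota=\sum_l C_{ll}\,|l\rangle\langle l|+\frac12\sum_{j\ne l}C_{jl}Y_{jl}.\tag{4.2}$$

Thus any spin-independent propagation between two singlets is plain hopping, however long its path. In particular, the first-order Hamiltonian is $-\eta t_hT_1$.

### B. Summation over the states of the doped cluster

Consider the space in which one cluster holds two holes, in any state, and every other cluster is in the doublet $f$. The hopping corrections of Ref. [6] are the second-order terms in the analogous Wannier space. We solve the projection of $M$ on this space to all orders, at $\eta=1$, with energies counted from $N\epsilon_f$.

Let $\psi_l$ be the component of an eigenvector with two holes at $l$. Let $y_l^b$ and $y_l^a$ be the results of removing a $b$ or $a$ hole from $\psi_l$ and projecting that cluster on $f$. The spin of the removed hole is kept as a label. The eigenvalue equation reads

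$$(E+\epsilon_f-H_j)\psi_j=B_j^\dagger(Xy)^b_j+A_j^\dagger(Xy)^a_j ,$$

with summation over that label. If $E$ is not a cluster level, this determines $\psi$ from $y$. By (3.3), the equation is then equivalent to

$$y=RXy+D\,\iota\,\iota^\dagger(Xy)^b,\qquad R={\rm diag}(R_t,R_a),\tag{4.3}$$

where the last term lies in the $b$ component.

Put $\phi=D\,\iota^\dagger(Xy)^b$. Whenever $1-RX$ is invertible, $y=(1-RX)^{-1}\iota\phi$. The solutions $y$ therefore correspond one to one to the solutions of $\phi=D\,\iota^\dagger{\cal A}\,\iota\,\phi$, where ${\cal A}$ is the $bb$ element of $X(1-RX)^{-1}$. Inverting the $2\times2$ matrix gives

$${\cal A}_k(E)=\frac{\gamma_k-R_a\cos k_x\cos k_y}{1-(R_t+R_a)\gamma_k+R_tR_a\cos k_x\cos k_y}.\tag{4.4}$$

This operator does not involve spin. Equation (4.2) now yields

$$\boxed{\;\phi=D(E)\Big[{\cal A}_{00}(E)+\frac12\sum_{j\ne l}{\cal A}_{jl}(E)\,Y_{jl}\Big]\phi\;}\tag{4.5}$$

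with ${\cal A}_{jl}$ the Fourier transform of (4.4).

**The eigenvectors in this space correspond one to one to the solutions of the plain hopping problem (4.5).** This holds for every lattice size, every spin background and all $t,t_p,\Delta,U_d$. The only restrictions are that $E$ is not a cluster level and that the denominator of (4.4) does not vanish. The correspondence preserves total spin and momentum.

For $E<\min\{0,(1+u^2)\epsilon_g\}$, Eq. (3.3) gives $q=\max(|R_t|,|R_a|)<1$. The series $X\sum_n(RX)^n$ then converges at the physical value $\eta=1$. Its $n$th term has range $n+1$ and norm at most $q^n$, so

$$|{\cal A}_{jl}|\le\frac{q^{|j-l|-1}}{1-q},\qquad j\ne l,\tag{4.6}$$

where $|j-l|$ counts lattice steps.

The projection omits the processes in which an undoped cluster is emptied or is left in an excited state. We now include all of them at second order.

### C. Superexchange interaction

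Let $j$ and $n$ be neighboring undoped clusters. The hole of $j$ leaves with amplitude $-v$, propagates in $n$ at $E=\epsilon_f$, and returns with amplitude $-v\epsilon_f$. Each transfer contributes $\eta/4$. Adding the two directions gives the bond energy

$$-\tfrac12\eta^2t_e\left[R_t+R_a+D\left(\tfrac14-{\bf S}_j\cdot{\bf S}_n\right)\right]_{E=\epsilon_f}.$$

The exchange constant per bond is therefore $J=t_eD(\epsilon_f)/2$. Taking $\omega\to0$ in (3.4), we find

$$J=\frac{|\epsilon_f|v^4}{4}\left[\frac{\Delta+2t_p}{\Omega}+\frac{|\epsilon_f|}{u^4}\Big(\frac1{U_d}+\frac{2u^2v^2}{\Omega}+\frac{v^4}{2\Omega}\Big)\right].\tag{4.7}$$

The next correction is of order $\eta^4$. Every cluster must recover its hole number, and on a bipartite lattice this takes an even number of transfers.

### D. Second-order corrections

At $\eta=0$, the states with one $c$ and $N-1$ doublets $f$ form the isolated lowest level of the $(N+1)$-hole sector (Appendix A). Let the singlet start at $l$. Two transfers can return the system to this level in four ways.

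1. The hole moves $l\to n\to j$ through an excited two-hole state of $n$. The amplitude is
$$\tfrac1{16}z_cE_c\;\iota_j^\dagger\left(R_t+\varepsilon_{jn}\varepsilon_{nl}R_a+\chi\Pi_n\right)\iota_l ,$$
with $R_t$ and $R_a$ taken at $E_c$. By Appendix B, the sum over paths is, up to a constant,
$$-\tfrac12t_h(R_t-R_a)T_2-\tfrac14t_h(R_t+R_a)T_3-\tfrac18t_h\chi\,T_1^2 .\tag{4.8}$$

2. A neighbor $j$ of $l$ gives its hole to a third cluster $n$, which becomes a singlet, and is then refilled from $l$. The intermediate energy is $U_e$. The amplitude is $-(2t_et_h/U_e)\,\iota_n^\dagger(2\Pi_j-1)\iota_l$, and the sum over paths is
$$-\frac{t_et_h}{U_e}\left(T_1^2-4-2T_2-T_3\right).\tag{4.9}$$

3. Both transfers occur on a bond that does not contain $l$. This gives the exchange (4.7) and a constant.

4. Both occur on a bond containing $l$, and the intermediate state has either three holes at $l$ or one excited hole there. The result is a constant, because a singlet and one spin form a single doublet.

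The list is complete, since an emptied or excited cluster must take part in the second transfer. Collecting terms, the effective Hamiltonian is

$$C_0-\eta t_hT_1+\eta^2\Big[-t'T_2-t''T_3+J\sum_{\langle ij\rangle}{\bf S}_i\cdot{\bf S}_j+\kappa\,(t_hT_1)^2\Big]+O(\eta^3),$$

where $C_0$ is a constant and

$$t'=t_h\Big[\frac{R_t-R_a}{2}-\frac{2t_e}{U_e}\Big],\qquad t''=t_h\Big[\frac{R_t+R_a}{4}-\frac{t_e}{U_e}\Big],\qquad\kappa=-\frac1{t_h}\Big[\frac\chi8+\frac{t_e}{U_e}\Big].\tag{4.10}$$

All the three-site terms are contained in $T_1^2$, the square of the first-order hopping. Define

$$H_{tJ}=-\eta t_hT_1+\eta^2\Big[-t'T_2-t''T_3+J\sum_{\langle ij\rangle}{\bf S}_i\cdot{\bf S}_j\Big].$$

The effective Hamiltonian equals $C_0+H_{tJ}+\kappa H_{tJ}^2+O(\eta^3)$. The displayed part is Hermitian, so by the Bauer–Fike theorem the remainder moves its eigenvalues by $O(\eta^3)$. On a fixed lattice, the lowest $N2^{N-1}$ levels of $M$, with no projection, are therefore

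$$\boxed{\;{\cal E}_n=C_0+x_n+\kappa x_n^2+O(\eta^3),\qquad x_n\in{\rm spec}\,H_{tJ}.\;}\tag{4.11}$$

**For one hole, a plain $t$-$t'$-$t''$-$J$ model thus follows at second order, up to a quadratic change of the energy scale.** The last step uses the fact that all transfers have the same range, which is not true in the Wannier basis.

## V. Limiting cases

### A. The exchange constant at weak hybridization

Expand $M$ about the atomic limit. Each vertex carries one factor $t$ or $t_p$. A spin-dependent term requires at least two holes to leave their coppers. A hole can do so only through the local vertex $2t\,b^\dagger d$, which contains no $\eta$.

A spin-dependent term with $n$ transfers is therefore of order at least $n+2$ in the hopping integrals. Since $n$ is even, everything omitted from (4.7) is of sixth or higher order. Hence **Eq. (4.7) is exact through fifth order**:

$$J=\frac{4t^4}{\Delta^2}\left[\frac1{U_d}\Big(1+\frac{8t_p}{\Delta}\Big)+\frac1\Delta\Big(1+\frac{12t_p}\Delta\Big)\right]+\dots\tag{5.1}$$

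Eskes and Jefferson [19] obtained $J$ to this order by direct expansion. The direct series in $t$ does not converge at realistic values [20], whereas (4.7) contains the local hybridization to all orders.

For comparison, take $t_p=0$. The Wannier hybridization is $2t\lambda_{jl}$, and the exact fourth-order $J$ is proportional to $(4\sum_n\lambda_{jn}\lambda_{nl})^2=1$. Second order in the intercell hopping retains only $(8\lambda_0\lambda_1)^2$. With $\lambda_0=0.9581$ and $\lambda_1=0.1401$ [6], this is too large by 15%.

### B. The doped hole

Put $\delta=U_d-\Delta$. On a fixed lattice, consider two limits with $\Delta\to\infty$ and $t_p$ fixed:

- **(i)** $\tau_1=t^2/\Delta$ and $\tau_2=t^2/\delta$ are fixed and positive. Both $d^{10}$ and $d^8$ fluctuations contribute.
- **(ii)** $t$ and $\delta$ are fixed, with arbitrary ratio. This is the case $U_d-\Delta\ll U_d$ of Refs. [6,15].

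In case (i), second-order degenerate perturbation theory becomes exact. The $d^{10}$ state of copper $l$ contributes $4\tau_1(1-2\Pi_l)$ to the energy of a hole in the symmetric orbital around it. The $d^8$ state contributes $-8\tau_2\Pi_l$. In case (ii) no copper is ever empty, and the $d^8$ states can be eliminated exactly at energy $E$.

In both cases the levels of (2.1), counted from the undoped energy, tend to those of $w\,{\bf k}\,w^T$. Here $w$ is the oxygen block of (2.2), and

$${\bf k}={\rm diag}(k_t-K\Pi_l,\;2t_p),\qquad k_t=4\tau_1-2t_p .\tag{5.2}$$

In case (i), $K=8(\tau_1+\tau_2)$. In case (ii), $\tau_1=0$ and $K=8t^2/(\delta-E)$.

The operator $w{\bf k}w^T$ has the same spectrum as ${\bf k}(1+X)$. The eigenvalue equation of the latter is $y=(E-{\bf k})^{-1}{\bf k}Xy$. This is Eq. (4.3) with the same $R_a$ and with

$$R_t=\frac{k_t}{E-k_t},\qquad D=-\frac{KE}{(k_t-E)(k_t-E-K)}.\tag{5.3}$$

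We compare this with Sec. III. In both limits $u\to1$, $\epsilon_g\to k_t$ and $\epsilon_fv^2/\omega\to0$. Furthermore,

$$\text{(i)}\quad u^4-\omega\rho\to\frac{\tau_1}{\tau_1+\tau_2}-\frac{8\tau_1}{k_t-E},\qquad\quad\text{(ii)}\quad\Delta\,(u^4-\omega\rho)\to\delta-E-\frac{8t^2}{k_t-E}.$$

Substitution in (3.3) and (3.4) gives precisely (5.3). Thus **in both limits Eq. (4.5) is the exact eigenvalue equation of the three-band model, for every spin background and every $t_p$.**

Two known results follow as checks. For $t_p=\tau_1=0$ we have ${\cal A}_k=\gamma_k$, and (4.5) becomes $E\phi=-K(1+T_1/8)\phi$. This is Zhang's mapping [16]. On a polarized background $T_1=4\gamma_k$, and case (ii) gives $E(E-\delta)=8t^2(1+\gamma_k/2)$, the exact solution of Ref. [15]. The second-order Wannier hopping differs from that solution by up to about 5% [15].

## VI. The general case

Table I evaluates the closed formulas at $t=1.4$ eV, $t_p=0.7$ eV and $U_d=8$ eV. The first column uses $\Delta=5.1$ eV, the value in Table V of Ref. [6].

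The exchange sum in that paper runs over ordered pairs, so its 126.4 meV corresponds to 253 meV per bond. Equation (4.7) gives 245 meV. Without $U_p$ and $V_{pd}$, a bond exchange near 0.125 eV requires $\Delta\approx7$ eV, which is the second column.

At $E=E_c$ the ratio $q$ in (4.6) is about $1/4$ for both sets, and it comes from the spin-independent $a$ channel. The triplet amplitude $R_t$ is much smaller. The reason is that $R_t$ is proportional to $\epsilon_g$, which vanishes on the line

$$t_p=2t^2/\Delta .\tag{6.1}$$

On this line $B^\dagger$ is proportional to $f^\dagger$, so the Pauli principle forbids a transfer from creating the triplet of $f$ and $g$. Both parameter sets lie near the line.

The remaining expansion parameter is the usual Hubbard ratio $t_h/U_e$. The nonlinearity $4t_h|\kappa|$ of the energy scale is about $0.5$ for the first set and $0.2$ for the second. Equation (4.11) should therefore be used with caution for the first set.

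## VII. Inclusion of $U_p$, $V_{pd}$ and the spin exchange

We return to limit (i) and allow $U_p$ and $V_{pd}$ to be of order $\Delta$. Let the doped hole occupy an oxygen next to copper $l$. There are three spin-dependent virtual processes:

- The doped hole enters the copper. This costs $U_d-\Delta-2V_{pd}$ and requires a singlet.
- The copper hole moves to another oxygen and the doped hole replaces it. This costs $\Delta$ and exchanges the spins, giving the factor $1-2\Pi_l$.
- The copper hole moves to the same oxygen. This costs $\Delta+U_p$ and requires a singlet.

Put $\tau_2=t^2/(U_d-\Delta-2V_{pd})$, assumed positive, and $\tau_3=t^2/(\Delta+U_p)$. The resulting Hamiltonian is

$$H_{sf}=h+H_S-\sum_l\sum_{m,m'\in l}K_{mm'}\,|m\rangle\langle m'|\,\Pi_l,\tag{7.1}$$

$$K_{mm'}=2(\tau_1+\tau_2)-2(\tau_1-\tau_3)\delta_{mm'} .\tag{7.2}$$

The operator $h$ collects all spin-independent oxygen terms. As is done in spin-fermion models [10,11], we have added a Hamiltonian $H_S$ of the copper spins. We take it to be independent of the hole position. In the next step both $h$ and $H_S$ are arbitrary.

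Let $E$ lie below the spectrum of $h+H_S$, and put $G(E)=(h-E)^{-1}$. For an eigenvector $\Psi$, define $\phi_{lm}=\iota_l^\dagger\langle m|\Psi\rangle$. The Schrödinger equation gives

$$\Psi=\sum_l\sum_{m,m'\in l}G(E-H_S)\,|m\rangle\,\iota_l\,K_{mm'}\phi_{lm'} .$$

Projecting back on the singlets, we obtain

$$\phi_{jm}=\sum_l\sum_{m',m''\in l}\iota_j^\dagger\,G_{mm'}(E-H_S)\,\iota_l\;K_{m'm''}\,\phi_{lm''}.\tag{7.3}$$

Conversely, a solution of (7.3) defines an eigenvector $\Psi$ with these singlet amplitudes. The correspondence is exact and one to one.

For $H_S=0$ and $j\ne l$, the kernel is $\frac12G_{mm'}(E)Y_{jl}$. **The hopping is again plain.** When $U_p=0$, the matrix $K_{mm'}$ has rank one, and (7.3) is a one-band equation for any $V_{pd}$. When $U_p>0$, the vacancy acquires three further orbitals, all with repulsive coupling, but still no three-site terms. For $H_S\ne0$, the only change is that the spins evolve under $H_S$ while the hole is in flight.

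This retardation can be removed with an error that does not grow with the lattice. Take $U_p=0$ and $K=8(\tau_1+\tau_2)$. Suppose that the spectrum of $h$ lies in $[h_-,h_+]$, with

$$\Gamma=K/2-(h_+-h_-)>0 .$$

Then at $H_S=0$ exactly $N2^{N-1}$ levels lie below $h_-$, and a gap of at least $\Gamma$ separates them from the rest. All of them are given by (7.3). Let $P$ project on this singlet band.

Now take $H_S=J\sum_{\langle ij\rangle}{\bf S}_i\cdot{\bf S}_j$, with lowest eigenvalue $E_S$. Let $E_n$ be the ordered levels of $H_{sf}$, and $E_n'$ those of the static one-band Hamiltonian $PH_{sf}P$. For every $n\le N2^{N-1}$ with $E_n<h_-+E_S$,

$$0\le E_n'-E_n\le\frac{18\,(KJ/\Gamma)^2}{h_-+E_S-E_n}.\tag{7.4}$$

The error is of second order in $J$, with a constant independent of $N$. The gap and the bound are proved in Appendix C.

## VIII. Conclusion

The three-band model with O-O hopping has the same spectrum as the nearest-neighbor cluster model (2.4) at every filling. For one doped hole, the complete second-order spectrum is given by the plain $t$-$t'$-$t''$-$J$ model through Eq. (4.11). Its parameters are the closed expressions (4.1), (4.7) and (4.10), and $J$ is exact through fifth order in the hopping integrals.

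The states of the doped cluster, previously treated at second order, are summed to all orders in Eq. (4.5). This equation contains only two-site hopping. In two limits it is exact for an arbitrary spin background, and Eq. (7.3) extends the exact mapping to $U_p$, $V_{pd}$ and a copper exchange. The spin-dependent three-site terms generated by these states arise from expanding the energy dependence of a plain hopping model.

Three limitations remain. At finite $t/\Delta$, processes that empty or excite an undoped cluster are included only through second order, and we have no bound on their higher orders at $\eta=1$. The terms $U_p$ and $V_{pd}$ are treated only at weak hybridization. Finally, the removal of three-site terms is established for one doped hole, not for a finite density.

## Appendix A: Cluster amplitudes

Use the singlet basis $ff$, $(gf)_s$, $gg$. At $U_d=0$ the resolvent is

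$$G_0={\rm diag}\Big(\frac1\omega,\frac1{\omega-\Omega},\frac1{\omega-2\Omega}\Big).$$

From $d=uf+vg$ and $b=-vf+ug$ we have

$$|dd\rangle=(u^2,\sqrt2uv,v^2),\qquad|b^\dagger f\rangle=(-\sqrt2v,\,u,\,0),\qquad|B^\dagger f\rangle=(-\sqrt2v\epsilon_f,\,u\epsilon_g,\,0).$$

The repulsion $U_d|dd\rangle\langle dd|$ has rank one. The full resolvent is therefore

$$G_0+G_0|dd\rangle\,\frac{\omega}{\omega\rho-u^4}\,\langle dd|G_0 ,$$

and its poles are given by (3.2). The required matrix elements are

$$\langle b^\dagger f|G_0|B^\dagger f\rangle=\frac{2v^2\epsilon_f}{\omega}+R_t,\qquad\langle b^\dagger f|G_0|dd\rangle=\frac{\sqrt2\,u^2v\,\Omega}{\omega(\omega-\Omega)},$$

$$\langle dd|G_0|B^\dagger f\rangle=E\,\langle b^\dagger f|G_0|dd\rangle .$$

With $uv\Omega=2t$ and $\omega-\Omega=E-\epsilon_g$, they give (3.4).

To see that $E_c<0$, restrict the singlet problem to the states $(db)_s$ and $bb$. The restricted matrix is $-2t_p$ plus the $(d,b)$ block of $m$ with $t$ replaced by $\sqrt2t$. Its lowest eigenvalue is below $\epsilon_f-2t_p$, so $E_c<-2t_p$. Together with $U_e<\Omega$, this shows that $c$ is the lowest two-hole state.

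Let $e_n$ be the lowest $n$-hole energy of a cluster minus $n\epsilon_f$. Then $e_0=e_1=0$ and $e_2=U_e$. Remove one hole from the lowest $n$-hole state and average over all orbitals and spins. The energy decreases by at least the mean one-body energy per hole. For $n\ge3$ this exceeds $\epsilon_f$, because $f$ holds only two holes. Hence $e_n>e_{n-1}$ for $n\ge3$.

With $N+1$ holes, some cluster holds at least two. The lowest level at $\eta=0$ therefore consists exactly of the states with one $c$ and $N-1$ doublets $f$.

## Appendix B: Spin operators

We write a two-hole state of cluster $l$ as an odd operator of that cluster, placed to the left of the ordered product $\prod_jf^\dagger_{j\sigma_j}|0\rangle$. A single transfer of the added hole then produces no sign.

Label the added hole by 0, and let $s_{0l}=(\uparrow_0\downarrow_l-\downarrow_0\uparrow_l)/\sqrt2$. Direct contraction gives $\langle s_{0j}|s_{0l},\sigma_j\rangle=\frac12|\sigma_l\rangle$, where the spin value $\sigma$ has moved from $j$ to $l$. Consequently, for $j\neq l$ in the first relation and $n\ne j,l$ in the last,

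$$\iota_j^\dagger\iota_l=\tfrac12Y_{jl},\qquad\iota_l^\dagger\iota_l=1,\qquad\iota_j^\dagger\Pi_n\iota_l=\tfrac14Y_{jn}Y_{nl}.\tag{B.1}$$

The first two relations prove (4.2).

A diagonal neighbor is reached by two paths, each with $\varepsilon_{jn}\varepsilon_{nl}=-1$. A third neighbor is reached by one path, with $\varepsilon_{jn}\varepsilon_{nl}=+1$. With $z_cE_c=-8t_h$, this gives (4.8).

In process 2, the product of the amplitudes and the energy denominator is

$$\tfrac1{16}\,v^2\epsilon_f\,z_cE_c/(-U_e)=-2t_et_h/U_e .$$

Let $x^\dagger$ and $x$ add and remove the extra hole. The operator part is

$$(f^\dagger_{j\sigma'}x_{l\sigma'})(x^\dagger_{n\sigma}f_{j\sigma})=-x^\dagger_{n\sigma}x_{l\sigma'}f^\dagger_{j\sigma'}f_{j\sigma}.$$

It moves the added hole from $l$ to $n$ and applies minus the spin exchange with $j$, which is $2\Pi_j-1$. By (B.1),

$$\iota_n^\dagger(2\Pi_j-1)\iota_l=\tfrac12(Y_{nj}Y_{jl}-Y_{nl}).$$

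Summing over $j$ and $n\ne l$ gives (4.9).

## Appendix C: Singlet band and exchange bound

For $U_p=0$, write $H_{sf}=H_0+H_S$ with $H_0=h-KZ^\dagger Z$. The operator $Z^\dagger$ applies $\iota$ and then places the hole in the physical symmetric orbital $\frac12\sum_{m\in l}|m\rangle$. The second map has norm $\sqrt2$, because its overlap matrix is $1+\gamma_k$.

By (4.2), $ZZ^\dagger=1+T_1/8$. Since $\|T_1\|\le4$, we have $\frac12\le ZZ^\dagger\le\frac32$. On the range of $Z^\dagger$, whose dimension is $N2^{N-1}$, it follows that $H_0\le h_+-K/2$. On the orthogonal complement, $H_0\ge h_-$. The min–max principle then gives the band and its gap $\Gamma$.

Let $H_S^{\rm v}$ be the exchange Hamiltonian with the four bonds of the vacancy removed. Put $\Xi=H_SZ^\dagger-Z^\dagger H_S^{\rm v}$. Only those four bonds contribute to $\Xi$. For their sum $V_l=J\,{\bf S}_l\cdot\sum_n{\bf S}_n$,

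$$\iota_l^\dagger V_l^2\iota_l=\tfrac14J^2\Big(\sum_n{\bf S}_n\Big)^2\le\tfrac32J^2 .$$

Hence $\|\Xi\|\le\sqrt3|J|$. The identity $[H_S,Z^\dagger Z]=\Xi Z-Z^\dagger\Xi^\dagger$ then gives $\|[H_0,H_S]\|\le3\sqrt2\,K|J|$.

Put $Q=1-P$ and $F=QH_{sf}P=QH_SP$. This operator satisfies $H_0F-FH_0=Q[H_0,H_S]P$, so

$$F=\int_0^\infty e^{-sH_0}\,Q[H_0,H_S]P\,e^{sH_0}\,ds,\qquad\|F\|\le3\sqrt2\,K|J|/\Gamma .$$

Moreover, $QH_{sf}Q\ge h_-+E_S$ on the range of $Q$. For $E<h_-+E_S$, the operator $H_{sf}-E$ therefore has as many nonpositive eigenvalues as its Schur complement on the range of $P$. That complement is bounded below by

$$PH_{sf}P-E-\frac{\|F\|^2}{h_-+E_S-E}.$$

Setting $E=E_n$ gives the right inequality in (7.4). The left inequality is the variational principle.

---

**TABLE I.** Values of the closed formulas at $t=1.4$ eV, $t_p=0.7$ eV and $U_d=8$ eV. Energies are in eV, and $\kappa$ is in eV$^{-1}$.

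| Quantity | $\Delta=5.1$ | $\Delta=7.0$ |
|---|---|---|
| $\epsilon_f$ | −6.606 | −8.160 |
| $\epsilon_g$ | 0.106 | −0.240 |
| $v^2$ | 0.224 | 0.146 |
| $U_e$ | 2.762 | 3.866 |
| $z_c$ | 1.006 | 0.850 |
| $R_t(E_c)$ | −0.021 | 0.051 |
| $R_a(E_c)$ | −0.267 | −0.246 |
| $\chi$ | −0.10 | −0.18 |
| $t_e$ | 0.371 | 0.299 |
| $t_h$ | 0.483 | 0.456 |
| $t'$ | −0.070 | −0.003 |
| $t''$ | −0.100 | −0.058 |
| $J$ (per bond) | 0.245 | 0.124 |
| $\kappa$ | −0.25 | −0.12 |
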